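# Hedging Against the Horizon: Optimal Budgeted Allocation with an Unknown Number of Queries

Claude

*Autonomous unpublished manuscript*

## Abstract

Advertising platforms can often forecast the mix of their traffic but not its volume. We study AdWords with i.i.d. queries and small bids when the number of queries is unknown. With a known horizon the competitive ratio tends to 1. With an unknown horizon, the best guarantee we are aware of is 0.76 (Mirrokni et al. 2012). We give a multi-stage algorithm that is asymptotically optimal on every instance, and we prove that it is asymptotically 0.82-competitive. We also show that no algorithm beats $\sqrt3/2\approx0.866$, even for vertex-weighted matching. The exact worst-case constant between these two values remains open. The guarantee extends to configuration allocation with free disposal, and to unknown distributions of finite support.

Our technique resembles the convex-programming approach of Feng and Niazadeh (2022) for batch arrivals. The allocation in each stage is optimal for a stage-dependent penalty on budget use, and the multipliers of the program yield the dual certificate. The new step is to cut the multipliers into disjoint price slices, each of which certifies a different horizon. A randomly shifted geometric sequence determines the cuts.

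## 1. Introduction

A search engine allocates queries to advertisers with daily budgets. Historical data predicts the relative frequencies of keywords well, but a news event or an outage can change the day's volume by a large factor. This creates a conflict. On a short day, a high-bidding advertiser should receive every query it bids on. On a long day, its budget should be saved for queries that nobody else wants. The platform learns which day it faces only when the day ends.

**Theoretical lens.** We consider the AdWords problem of Mehta et al. (2007) with small bids. The queries are i.i.d., and their number $m$, the *horizon*, is chosen by an oblivious adversary and hidden from the algorithm.

If $m$ is known, the ratio $1-o(1)$ is attainable, even without knowing the distribution (Devanur and Hayes 2009, Devanur et al. 2011). Devanur and Hayes also observed that some knowledge of $m$ is necessary for this. If $m$ is unknown, one can run the algorithm of Mehta et al., called MSVV below, which does not use $m$. It guarantees $1-1/e$ on all inputs and 0.76 in random order (Mirrokni et al. 2012). We know of no better guarantee for an unknown horizon, even when the distribution is given. This leads to our question.

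> *How should budgets be spent when the query distribution is known but the horizon is not, and how much does this ignorance cost?*

**Contributions.** Our answer is the following.

> **[Main Result]** *As bids become small relative to budgets, Algorithm 1 attains the best possible competitive ratio on every instance. This ratio is always at least $\Gamma\triangleq0.82$. On some instances, no algorithm does better than $\sqrt3/2+o(1)$.*

This identifies an optimal algorithm and confines the optimal worst-case ratio to $[0.82,\,0.867]$. We do not determine that constant. MSVV can earn less than 0.81 of the optimum (Section 3.1), so no sharper analysis of MSVV could give our bound. Unlike MSVV, our algorithm carries no guarantee for adversarial inputs.

**Overview of the main technique.** Feng and Niazadeh (2022) study adversarial arrivals in $K$ batches. They allocate each batch by a convex program whose penalty on budget use changes from stage to stage. They then build a dual solution for the offline problem directly from the multipliers of these programs. Our approach has analogues of both ideas.

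We group time into geometrically growing stages and plan all stages with one convex program. Its multipliers consist of a weight $M_k$ for each stage and a price $\lambda_j$ for each advertiser. In stage $k$, the optimal plan discounts the bids of advertiser $j$ by the factor $(1-\lambda_j/M_k)^+$. Thus the stage-dependent penalties come out of the program, whereas Feng and Niazadeh fix theirs by a recursion.

**New challenges for an unknown horizon.** Each horizon has its own offline optimum and needs its own dual solution. All these solutions must be paid for with the single price vector $\lambda$. We cut the price axis into disjoint slices and show that each slice gives a dual solution for a horizon of our choice. Disjointness ensures that no price is used twice.

Wide slices approximate the distribution of horizons poorly, while narrow slices pay for the same queries many times. We balance these losses by cutting where a certain marginal value crosses a random geometric sequence. The analysis then reduces to an inequality in one variable.

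**Managerial insights.** Two lessons follow for stationary traffic.

- An unknown volume costs at most 18% of revenue in the small-bid limit, however wide the uncertainty is. It can cost more than 13%.
- The optimal discounts deepen over time. The platform is closest to greedy at the start and becomes more selective as the day goes on. This is the reverse of the pattern for a known number of adversarial batches.

**Organization.** Section 2 defines the models. Section 3 presents and analyzes the algorithm, and Section 4 extends it. Section 5 proves the upper bound. Deferred proofs appear in the appendix.

### 1.1. Further Related Literature

*Stochastic AdWords.* Goel and Mehta (2008) show that greedy is $(1-1/e)$-competitive in random order. Mirrokni et al. (2012), the closest earlier work, study algorithms that perform well on both adversarial and random inputs. They show that for unweighted matching, BALANCE is near-optimal in random order, so our upper bound has to use weights.

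*Horizon uncertainty.* Balseiro et al. (2023) allow rewards that are unrelated to resource use. The optimal ratio then decays logarithmically with the range of possible horizons. They also choose a consumption schedule by optimizing against all horizons at once. Bai et al. (2023) and Aouad and Ma (2023) study random horizons with a known distribution. Their linear programs weight each period by the probability of reaching it, as our Lagrangian does.

*Convex programs and geometric rounding.* Niazadeh and Udwani (2026) survey primal-dual analyses based on convex programs. Randomly shifted geometric sequences are a classical tool (Kao et al. 1996, Goemans and Kleinberg 1998). Matuschke et al. (2018) use them to hedge against an unknown cardinality.

## 2. Preliminaries

### 2.1. Baseline Model: Budgeted Allocation with an Unknown Horizon

There are finitely many resources $j$ with budgets $B_j>0$, and finitely many query types $i$ with probabilities $p_i>0$. Type $i$ has a finite set $\mathcal A_i$ of actions, including a null action. Action $a$ spends $b_{aj}\ge0$ on resource $j$. We discard resources on which no action spends.

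In each period one query arrives, with an independently drawn type, and the algorithm irrevocably picks an action. If $S_j$ is the total spend on $j$ after $m$ periods, the revenue is
$$\sum_j\min\{B_j,S_j\}.$$
The algorithm knows everything except $m$. We write $\gamma=\max_{a,j}b_{aj}/B_j$ and assume $\gamma<1$. *Small bids* means $\gamma\to0$.

In AdWords, the resources are advertisers and each action spends on one of them. Vertex-weighted $b$-matching is the case in which each advertiser has a single nonzero bid.

### 2.2. Extension Model: Configuration Allocation with Free Disposal

In this model (Devanur et al. 2016), an action is a configuration. It gives impressions to several advertisers, at prices that depend on the query and the configuration. Advertiser $j$ pays only for its $n_j$ most expensive impressions. Display advertising with free disposal (Feldman et al. 2009) is a special case.

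### 2.3. Competitive Ratio Analysis

Let $\mathrm{ALG}_m$ be the revenue of an algorithm after $m$ periods, and let $\mathrm{OPT}_m$ be the best revenue in hindsight.

**Definition 1 (Competitive Ratio).** The competitive ratio of an algorithm on an instance is $\inf_{m\ge1}\mathbb E[\mathrm{ALG}_m]/\mathbb E[\mathrm{OPT}_m]$.

The achievable expected spends in one period form the polytope
$$P=\Big\{\sum_ip_i\sum_{a\in\mathcal A_i}x_{ia}b_a:\ x_i\text{ is a distribution on }\mathcal A_i\text{ for each }i\Big\}.$$
For real $t\ge0$, define the *fluid benchmark*
$$F(t)=\max_{y\in P}\sum_j\min\{B_j,\,ty_j\}.$$
This is the value of a linear program whose right-hand side is affine in $t$. Hence $F$ is concave and piecewise linear with finitely many pieces. It is also nondecreasing, satisfies $F(0)=0$, and equals $\sum_jB_j$ for large $t$.

The following standard estimate is proved in Appendix A.1.

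**Lemma 1 (Rounding).** *Let $S$ be a sum of independent random variables with values in $[0,\gamma B]$. Then $\mathbb E\min\{B,S\}\ge(1-\sqrt\gamma)\min\{B,\mathbb ES\}$.*

It gives
$$(1-\sqrt\gamma)\,F(m)\ \le\ \mathbb E[\mathrm{OPT}_m]\ \le\ F(m).\tag{1}$$
For the left inequality, play a maximizer for $F(m)$ in every period. For the right one, the expected spend vector of the hindsight optimum lies in $mP$, and Jensen's inequality applies.

### 2.4. A Random Geometric Sequence of Thresholds

Let $\alpha=15/13$, let $U$ be uniform on $[0,1)$, and set
$$s_i=e^{-(i+U)/\alpha},\qquad i\in\mathbb Z.$$
The constant $\Gamma$ comes from the next statement, proved in Appendix A.2.

**Proposition 1 (Random Thresholds).** *For $0<h<f$, let $Z$ be the number of integers $i$ with $h\le s_i<f$. Then*
$$\mathbb E\big[f\cdot\mathbb 1\{Z\ge1\}-hZ\big]\ \ge\ (\Gamma f-h)^+ .$$

## 3. Multi-stage Budgeted Allocation

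### 3.1. A Few Illustrative Examples

Both examples ignore terms of order $o(N)$. In both, advertiser 1 bids 1 and has budget $N$, and advertiser 2 has a budget too large to matter.

**A fixed penalty can hedge too much.** Suppose there is one query type, advertiser 2 bids 0.55, and $m=N$. MSVV multiplies each bid by $1-e^{x-1}$, where $x$ is the fraction of the advertiser's budget spent so far. It therefore switches to advertiser 2 at $x\approx0.573$. It earns about $0.808N$, while the optimum is $N$.

**Some hedging is unavoidable.** Suppose one third of the queries interest only advertiser 1. On the rest, advertiser 2 also bids $1/2$. The optimum is $N$ for $m=N$, and $2N$ for $m=3N$.

Say an algorithm gives $qN$ shared queries to advertiser 1 during the first $N$ periods. Its ratios at the two horizons are at most $2/3+q/2$ and $1-q/4$. The smaller of these is at most $8/9$, with equality at $q=4/9$.

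The right amount of hedging thus depends on the instance, and it must account for all horizons together.

### 3.2. Horizon-Hedged Allocation

**Overview of the algorithm.** Fix $\varepsilon\in(0,1)$. Let $1=t_1<t_2<\dots<t_K$ be the distinct values of $\lceil(1+\varepsilon)^r\rceil$ for $r=0,1,\dots$, up to the first one with $F(t_K)=\sum_jB_j$. Put $t_0=0$. Stage $k$ consists of the $\Delta_k=t_k-t_{k-1}$ periods ending at $t_k$.

A *plan* is a tuple $y=(y^1,\dots,y^K)\in P^K$. Its value at the end of stage $k$ is the concave function
$$V_k(y)=\sum_j\min\Big\{B_j,\ \sum_{l\le k}\Delta_l\,y^l_j\Big\}.$$

> **Algorithm 1 (Horizon-Hedged Allocation).**
>
> 1. Solve the convex program
> $$c^*=\max\big\{c:\ y\in P^K,\ \ V_k(y)\ge c\,F(t_k)\text{ for all }k\big\}.\tag{$\mathcal P$}$$
> Let $x^k$ be action distributions that realize $y^k$.
> 2. In stage $k$, answer each query of type $i$ with an independent action drawn from $x^k_i$.
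> 3. After period $t_K$, act arbitrarily.

Program $(\mathcal P)$ can be written as a linear program with $K=O(\varepsilon^{-1}\log(2t_K))$ blocks of variables.

**Theorem 1 (Optimal Algorithm for an Unknown Horizon).** *On every instance:*

1. *$c^*\ge\Gamma=0.82$.*
2. *Algorithm 1 has competitive ratio at least $c^*(1-\sqrt\gamma)/(1+\varepsilon)$.*
3. *No online algorithm has competitive ratio above $c^*/(1-\sqrt\gamma)$.*

**High-level proof overview.** Parts 2 and 3 say that $(\mathcal P)$ captures the online problem, and their proofs are short. For part 1, duality writes $c^*$ as a budget term plus a query term. We bound the budget term from below by charging disjoint slices of the prices to different horizons. Proposition 1 shows that random slices recover whatever the query term lacks.

**Remark 1 (No Dependence on Scale).** The guarantees hold for every $m\ge1$. They do not depend on the number of resources or on any bound on $m$.

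### 3.3. Primal-Dual Analysis of Algorithm 1

We first describe the multipliers of $(\mathcal P)$. The proof is in Appendix A.3.

**Proposition 2 (Stage-wise Prices).** *There are weights $\mu_k\ge0$ and prices $\lambda_j\ge0$ with the properties below, where*
$$M_k=\sum_{l\ge k}\mu_l,\qquad H(u)=\max_{y\in P}\sum_jy_j\,(u-\lambda_j)^+ .$$

1. *Normalization: $\sum_k\mu_kF(t_k)=1$.*
2. *Strong duality: $c^*=\sum_jB_j\lambda_j+\sum_k\Delta_kH(M_k)$.*
3. *Stage-wise optimality: in every optimal plan, $y^k$ attains the maximum defining $H(M_k)$.*

Up to scaling, $\mu$ is the hardest distribution of horizons, and $M_k$ is the probability of reaching stage $k$. When $M_k>0$, property 3 says that stage $k$ maximizes spend discounted by $(1-\lambda_j/M_k)^+$.

The function $H$ is convex, nondecreasing and piecewise linear with finitely many pieces, and $H(0)=0$. The next lemma turns any slice of the price axis into a dual solution for any horizon. Below, $|\cdot|$ denotes length.

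**Lemma 2 (Price Slices).** *For all $0\le v\le u$ and $\tau\ge0$,*
$$(u-v)\,F(\tau)\ \le\ \sum_jB_j\,\big|[v,u]\cap[0,\lambda_j]\big|+\tau H(u).$$

*Proof of Theorem 1.* We prove part 1 in three steps. Let $f$ and $h$ be the right derivatives of $F$ and $H$. Then $f$ is nonincreasing, $h$ is nondecreasing, and both take finitely many values. All double integrals are over $u\in[0,M_1]$ and $t\in[0,t_K]$.

[*Step i*] *Bounding what the query term lacks.* Put $M_{K+1}=0$, and let $t(u)=t_k$ for $u\in(M_{k+1},M_k]$. Normalization and summation by parts give
$$1=\int_0^{M_1}F(t(u))\,du,\qquad \sum_k\Delta_kH(M_k)=\int_0^{M_1}t(u)\,h(u)\,du .$$
Therefore
$$\Gamma-\sum_k\Delta_kH(M_k)=\int_0^{M_1}\!\!\int_0^{t(u)}\big(\Gamma f(t)-h(u)\big)\,dt\,du\ \le\ D,$$
where
$$D\triangleq\iint\big(\Gamma f(t)-h(u)\big)^+dt\,du .$$
By strong duality, it remains to prove $\sum_jB_j\lambda_j\ge D$.

[*Step ii*] *Charging disjoint slices to different horizons.* Take the thresholds of Section 2.4. Choose integers $i_0<i_1$ such that, for every $U$, the threshold $s_{i_0}$ exceeds all values of $f$ and $h$, and $s_{i_1}$ is below all their positive values. For $i_0\le i\le i_1$, let
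$$u_i=\big|\{u\in[0,M_1]:h(u)\le s_i\}\big|,\qquad \tau_i=\big|\{t\ge0:f(t)>s_i\}\big|,$$
and put $u_{i_1+1}=0$. Both sets are initial intervals, and $M_1=u_{i_0}\ge\dots\ge u_{i_1+1}=0$.

Apply Lemma 2 to the slice $[u_{i+1},u_i]$ and the horizon $\tau_i$, and sum over $i$. The slices have disjoint interiors, so they meet $[0,\lambda_j]$ in total length at most $\lambda_j$. Hence
$$\sum_jB_j\lambda_j\ \ge\ \sum_{i=i_0}^{i_1}\Big[(u_i-u_{i+1})F(\tau_i)-\tau_iH(u_i)\Big].\tag{2}$$

[*Step iii*] *Averaging over the shift.* Let $Z(u,t)$ count the indices $i\in[i_0,i_1]$ with $h(u)\le s_i<f(t)$. Since $H(u_i)=\int_0^{M_1}h(u)\mathbb 1\{h(u)\le s_i\}\,du$, we have
$$\sum_i\tau_iH(u_i)=\iint h(u)\,Z(u,t)\,dt\,du .$$

For $u\in(u_{i+1},u_i)$, the index $i$ is the largest one in $[i_0,i_1]$ with $h(u)\le s_i$. So $Z(u,t)\ge1$ exactly when $f(t)>s_i$. Since $F(\tau_i)=\int f(t)\mathbb 1\{f(t)>s_i\}\,dt$, this gives
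$$\sum_i(u_i-u_{i+1})F(\tau_i)=\iint f(t)\,\mathbb 1\{Z(u,t)\ge1\}\,dt\,du .$$

The right side of (2) thus equals $\iint\big(f\,\mathbb 1\{Z\ge1\}-hZ\big)$. We claim that at every point $(u,t)$, the integrand has expectation at least $(\Gamma f-h)^+$.

- If $h\ge f$, both quantities are zero.
- If $h=0<f$, the index $i_1$ is counted, so the integrand equals $f$.
- If $0<h<f$, every threshold in $[h,f)$ has its index in $[i_0,i_1]$, so Proposition 1 applies.

Taking expectations in (2) gives $\sum_jB_j\lambda_j\ge D$. This proves part 1.

For part 2, fix $m$ and let $k$ be the largest index with $t_k\le m$. If $k<K$, then $m\le t_{k+1}-1\le(1+\varepsilon)t_k$, so $F(m)\le(1+\varepsilon)F(t_k)$ by concavity. If $k=K$, then $F(m)=F(t_K)$. Revenue never decreases over time, so Lemma 1 gives
$$\mathbb E[\mathrm{ALG}_m]\ \ge\ (1-\sqrt\gamma)\,V_k(y)\ \ge\ (1-\sqrt\gamma)\,c^*F(t_k)\ \ge\ \frac{1-\sqrt\gamma}{1+\varepsilon}\,c^*F(m).$$
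Part 2 now follows from (1).

For part 3, take any online algorithm. Its expected spend in a period lies in $P$ and does not depend on the horizon. Averaging these vectors within each stage gives a plan $y$. By Jensen's inequality, $\mathbb E[\mathrm{ALG}_{t_k}]\le V_k(y)$ for all $k$. By the definition of $c^*$, some $k$ has $V_k(y)\le c^*F(t_k)$. Apply (1) at this horizon. ∎

It remains to prove the slicing lemma.

*Proof of Lemma 2.* Let $\beta_j=|[v,u]\cap[0,\lambda_j]|$. The part of $[v,u]$ above $\lambda_j$ has length at most $(u-\lambda_j)^+$, so $u-v\le\beta_j+(u-\lambda_j)^+$. For any $y\in P$, it follows that
$$(u-v)\min\{B_j,\tau y_j\}\ \le\ B_j\beta_j+\tau y_j(u-\lambda_j)^+ .$$
Sum over $j$ and maximize over $y$. ∎

## 4. Extensions

### 4.1. Configuration Allocation with Free Disposal

Following Feng and Niazadeh (2022), we treat each price level of each advertiser separately.

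**Theorem 2 (Configuration Allocation).** *Suppose no configuration gives advertiser $j$ more than $\gamma n_j$ impressions. Then Theorem 1 holds for configuration allocation with free disposal.*

*Proof.* Let $0=w_0<w_1<\dots<w_L$ include all prices that occur. Let $C_{j\ell}$ count the impressions given to $j$ at price at least $w_\ell$. The $n_j$ most expensive impressions of $j$ have total price
$$\sum_{\ell=1}^L(w_\ell-w_{\ell-1})\min\{n_j,C_{j\ell}\}.$$
Create a resource $(j,\ell)$ with budget $(w_\ell-w_{\ell-1})n_j$. A configuration spends $w_\ell-w_{\ell-1}$ on it for each impression that it gives to $j$ at price at least $w_\ell$. This is a baseline instance with the same revenue on every outcome, and no action spends more than a $\gamma$ fraction of any budget. ∎

### 4.2. Unknown Query Distribution

Now suppose each query reveals its type and its actions on arrival. The algorithm knows only the budgets and a number $p_0>0$ with $p_i\ge p_0$ for all $i$. Let
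$$m_0=\big\lceil3\varepsilon^{-2}p_0^{-1}\ln(2/(\varepsilon p_0))\big\rceil .$$

**Theorem 3 (Unknown Distribution).** *There is an algorithm such that, for all $m\ge m_0/\varepsilon$,*
$$\mathbb E[\mathrm{ALG}_m]\ \ge\ \Gamma\,(1-\sqrt\gamma)\,\frac{(1-\varepsilon)^3}{(1+\varepsilon)^2}\ \mathbb E[\mathrm{OPT}_m].$$

*Proof.* Skip the first $m_0$ queries and record their empirical distribution $\hat p$. Then restart the clock and run Algorithm 1 for $\hat p$, giving unseen types the null action.

There are at most $1/p_0$ types. By a Chernoff bound and a union bound, with probability at least $1-\varepsilon$ we have $|\hat p_i-p_i|\le\varepsilon p_i$ for all $i$. Condition on such a $\hat p$, and let $\hat F$ be its fluid benchmark.

The true expected spends are at least the planned ones divided by $1+\varepsilon$. As in the proof of Theorem 1, the expected revenue is therefore at least
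$$\Gamma(1-\sqrt\gamma)\,\hat F(m-m_0)/(1+\varepsilon)^2.$$
Finally, $\hat F\ge(1-\varepsilon)F$, and $F(m-m_0)\ge(1-\varepsilon)F(m)$ by concavity. Apply (1). ∎

This theorem needs every type to appear many times. The 0.76 bound of Mirrokni et al. makes no such assumption, so we do not improve on it for arbitrary unknown distributions.

## 5. Competitive Ratio Upper Bound

**Theorem 4 (Upper Bound).** *For every $\delta>0$, there are AdWords instances with arbitrarily small $\gamma$ on which no online algorithm has competitive ratio above $\sqrt3/2+\delta$. In these instances the distribution is known, and each advertiser has a single nonzero bid.*

**High-level proof overview.** We chain many copies of the second example of Section 3.1. Bids decrease geometrically, while budgets and horizons increase geometrically. Each advertiser is the fallback for the previous one. We exhibit weights and prices as in Proposition 2 and apply weak duality.

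### 5.1. Proof of Theorem 4

Let $z=1+\sqrt3$ and $T=z+2$, and fix integers $n$ and $N$. There are $n$ advertisers and $n$ types. Type $k$ is adjacent to advertisers $1,\dots,k$, and
$$\Pr[\text{type}\ge k]=(1-1/T)^{k-1},\qquad k=1,\dots,n.$$
Advertiser $j$ has budget $B_j$ and bids $b_j$ on every adjacent query, where
$$B_j=Nz^j,\qquad b_j=\frac{z^j}{T^j(1-1/T)^{j-1}} .$$
Note that $b_{j+1}/b_j=z/(z+1)$, and that $\gamma\to0$ as $N\to\infty$ for fixed $n$.

Consider the horizons $m_k=\lceil NT^k\rceil$ for $1\le k\le n$. Put $M_k=z^{-k}$, and let $\mu_k=M_k-M_{k+1}$ for $k<n$ and $\mu_n=M_n$.

*The benchmark.* At horizon $m_k$, give each type $j<k$ to advertiser $j$, and give all other types to advertiser $k$.

- Advertiser $k$ has expected spend at least $NT^k(1-1/T)^{k-1}b_k=B_k$.
- Advertiser $j<k$ has expected spend at least $NT^{k-1}(1-1/T)^{j-1}b_j\ge B_j$.

Hence $F(m_k)\ge\sum_{j\le k}B_j$, and
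$$\sum_k\mu_kF(m_k)\ \ge\ \sum_jB_jM_j=nN.\tag{3}$$

*The algorithm.* Call the periods in $(m_{k-1},m_k]$ phase $k$, where phase 1 starts at the beginning. Set $\lambda_j=z^{-j-1}$.

A unit of revenue earned in phase $k$ contributes $M_k\le\lambda_j+(M_k-\lambda_j)^+$ to $\sum_l\mu_l\mathrm{ALG}_{m_l}$. Advertiser $j$ yields at most $B_j$ revenue. So this sum is at most $\sum_jB_j\lambda_j=nN/z$, plus a charge of $b_j(M_k-\lambda_j)^+$ for each query assigned to $j$ in phase $k$.

The charge is zero for $j<k$. For $j=k+r$ with $r\ge0$, it equals
$$b_kM_k\Big(\frac z{z+1}\Big)^r\big(1-z^{-r-1}\big)=b_kM_k\Big(1-\frac1z\Big)\frac{1+z+\dots+z^r}{(z+1)^r}\ \le\ b_kM_k\Big(1-\frac1z\Big).$$
Only types at least $k$ can incur a positive charge. The expected charge per period of phase $k$ is thus at most
$$(1-1/T)^{k-1}b_kM_k(1-1/z)=T^{-k}(1-1/z).$$

Phase 1 has at most $NT+1$ periods, and phase $k\ge2$ has at most $NT^k(1-1/T)+1$. Summing over the phases gives
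$$\sum_k\mu_k\,\mathbb E[\mathrm{ALG}_{m_k}]\ \le\ nN-(n-1)N\,\frac{z-1}{zT}+1.\tag{4}$$

Finally,
$$\frac{z-1}{z(z+2)}=\frac{\sqrt3}{6+4\sqrt3}=1-\frac{\sqrt3}2 .$$
By (1), (3) and (4), the ratio at some horizon $m_k$ is at most
$$\frac1{1-\sqrt\gamma}\left(\frac{\sqrt3}2+\frac1n\Big(1-\frac{\sqrt3}2\Big)+\frac1{nN}\right).$$
Take $n$ large and then $N$ large. ∎

## 6. Conclusion and Discussions

We gave an asymptotically optimal algorithm for budgeted allocation with i.i.d. queries and an unknown horizon. Its worst-case ratio lies between 0.82 and $\sqrt3/2$. The analysis uses one vector of convex-programming multipliers to certify all horizons together.

Three questions remain.

1. We conjecture that $\sqrt3/2$ is the exact ratio. Inequality (2) holds for any disjoint slices and any horizons. Our random choice ignores how long the linear pieces of $F$ and $H$ are, and a better choice might close the gap.
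2. It is open whether Theorem 3 holds without a lower bound on the type probabilities.
3. It is open whether an algorithm can guarantee 0.82 here while remaining $(1-1/e)$-competitive on adversarial inputs.

## Appendix A. Missing Proofs

### A.1. Proof of Lemma 1

Let $X=\mathbb ES$. If $X>B$, scale all summands by $B/X$. This can only decrease the left side, and it leaves the right side unchanged. So assume $X\le B$. We have $\mathrm{Var}(S)\le\gamma BX$ and $\mathbb E\min\{B,S\}=X-\mathbb E(S-B)^+$.

If $X\le B/2$, use $(S-B)^+\le(S-X)^2/(4(B-X))$. This gives $\mathbb E(S-B)^+\le\gamma X/2$.

If $X>B/2$, then
$$\mathbb E(S-B)^+\le\tfrac12\mathbb E|S-X|\le\tfrac12\sqrt{\gamma BX}\le X\sqrt{\gamma/2}.$$
Both bounds are at most $\sqrt\gamma\,X$. ∎

### A.2. Proof of Proposition 1

Put $r=h/f$ and $\nu=\alpha\ln(1/r)$. The variable $Z$ counts the points of $\mathbb Z+U$ in an interval of length $\nu$. Hence $\mathbb EZ=\nu$ and $\Pr[Z\ge1]=\min\{1,\nu\}$. We must show
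$$\min\{1,\nu\}-r\nu\ \ge\ (0.82-r)^+ .$$

*Case $\nu\le1$.* Let $q=1-r$. The left side equals $q\nu\ge0$. Since $\ln\frac1{1-q}\ge\frac{2q}{2-q}$, it suffices to show $\frac{2\alpha q^2}{2-q}\ge q-0.18$. This is equivalent to
$$\tfrac{43}{13}q^2-2.18\,q+0.36\ \ge\ 0 .$$
The discriminant is $4.7524-1.44\cdot\frac{43}{13}<0$, so the inequality holds for all $q$.

*Case $\nu>1$.* The left side equals $1-r\nu$, which is positive because $r\nu\le\alpha/e<1$. The function $r\nu-r=r(\alpha\ln(1/r)-1)$ is largest at $\ln(1/r)=1+1/\alpha$. Its maximum is
$$\alpha e^{-1-1/\alpha}=\tfrac{15}{13}e^{-28/15}<0.179 .$$
Therefore $1-r\nu\ge0.82-r$. ∎

### A.3. Proof of Proposition 2

We use the minimax theorem for continuous concave-convex functions on compact convex sets (Sion 1958).

Let $Q=\{\mu\ge0:\sum_k\mu_kF(t_k)=1\}$. Then $c^*=\max_y\min_{\mu\in Q}\sum_k\mu_kV_k(y)$. By the minimax theorem, some $\mu\in Q$ satisfies
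$$c^*=\max_{y\in P^K}\sum_k\mu_kV_k(y).$$

Fix a resource $j$ and write $\xi_l=\Delta_ly^l_j$. Since $M_l$ is nonincreasing in $l$, filling the budget in chronological order solves the knapsack problem below. Linear programming duality then gives
$$\begin{aligned}\sum_k\mu_k\min\Big\{B_j,\sum_{l\le k}\xi_l\Big\}&=\max\Big\{\sum_lM_l\zeta_l:\ 0\le\zeta_l\le\xi_l,\ \sum_l\zeta_l\le B_j\Big\}\\&=\min_{0\le\lambda_j\le M_1}\Big\{B_j\lambda_j+\sum_l\xi_l(M_l-\lambda_j)^+\Big\}.\end{aligned}$$

Hence $\sum_k\mu_kV_k(y)=\min_\lambda\mathcal L(y,\lambda)$, where
$$\mathcal L(y,\lambda)=\sum_jB_j\lambda_j+\sum_l\Delta_l\sum_jy^l_j(M_l-\lambda_j)^+ .$$
This function is affine in $y$ and convex in $\lambda$. A second application of the minimax theorem gives $\lambda$ with $c^*=\max_y\mathcal L(y,\lambda)$. The maximum separates over the stages, which proves strong duality.

If $y$ is an optimal plan, then $\mathcal L(y,\lambda)\ge\sum_k\mu_kV_k(y)\ge c^*$. So $y$ maximizes $\mathcal L(\cdot,\lambda)$, and each $y^k$ attains $H(M_k)$. ∎
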